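\documentclass[12pt,fleqn]{article}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,cite,slashed}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\f}{\frac}
\newcommand{\ep}{\epsilon}
\newcommand{\alt}{\widetilde{\alpha}_{\mathrm s}}
\newcommand{\s}[1]{\slashed{#1}}
\newcommand{\me}[1]{\langle#1\rangle}
\newcommand{\ps}[1]{{\mathcal I}\!\left[#1\right]}
\newcommand{\re}{{\rm Re}\,}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\Large\boldmath NNLO QCD contributions to $\bar B\to X_s\gamma$ with a photon
energy cut: counterterms and the low-energy tail for arbitrary $m_c$}\\[12mm]
{\bf Abstract}
\end{center}

The ${\mathcal O}(\alpha_{\mathrm s}^2)$ interference of the current-current and
photonic dipole operators in $\bar B\to X_s\gamma$ is known at the physical charm
quark mass, but only without a cut on the photon energy. We obtain two results on
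its dependence on the cut $E_0$. First, we determine this dependence for all the
ultraviolet counterterm contributions, exactly in $E_0$, $m_c$ and the spacetime
dimension. Second, we find the leading small-$E_0$ term of the complete
renormalized correction. It is of order $E_0^2$, whereas the corresponding term
at the previous order is of order $E_0^4$, and it is absent in the BLM
approximation.

\section{Introduction}

The branching ratio of $\bar B\to X_s\gamma$ is one of the standard tests of
flavour physics beyond the Standard Model (SM). For $E_\gamma>E_0=1.6\,$GeV, the
latest SM prediction~\cite{Czaja26,Misiak26} and the world average quoted there are
\begin{equation}
{\mathcal B}^{\rm SM}_{s\gamma}=(3.54\pm0.14)\times10^{-4},\qquad
{\mathcal B}^{\rm exp}_{s\gamma}=(3.49\pm0.19)\times10^{-4}.
\end{equation}
The perturbative input to the prediction is the partonic width
\begin{equation}\label{rate}
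\Gamma(b\to X_s^p\gamma)_{E_\gamma>E_0}=\f{G_F^2m_b^5\alpha_{\rm em}}{32\pi^4}
|V_{ts}^*V_{tb}|^2\sum_{i,j}C_i(\mu_b)C_j(\mu_b)\sum_N\alt^N\,\hat G^{(N)}_{ij}(E_0),
\end{equation}
where $\alt=\alpha_{\mathrm s}(\mu_b)/(4\pi)$, and $X_s^p$ contains no charm quarks.
We use the operator basis and conventions of Refs.~\cite{Czakon15,MRS}. The
operators that we need are
\begin{align}
Q_1&=(\bar s_L\gamma_\mu T^Ac_L)(\bar c_L\gamma^\mu T^Ab_L),&
Q_2&=(\bar s_L\gamma_\mu c_L)(\bar c_L\gamma^\mu b_L),\nonumber\\
Q_7&=\f{em_b}{16\pi^2}(\bar s_L\sigma^{\mu\nu}b_R)F_{\mu\nu},&
Q_8&=\f{gm_b}{16\pi^2}(\bar s_L\sigma^{\mu\nu}T^Ab_R)G^A_{\mu\nu},\nonumber\\
Q_4&=(\bar s_L\gamma_\mu T^Ab_L)\textstyle\sum_q(\bar q\gamma^\mu T^Aq).
\end{align}

Our subject is the pair of Next-to-Next-to-Leading Order (NNLO) terms
$\hat G^{(2)}_{17}$ and $\hat G^{(2)}_{27}$, which depend on $z=m_c^2/m_b^2$.
Misiak, Rehman and Steinhauser~\cite{MRS} computed the counterterms for them at
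$E_0=0$, numerically and as series in $z$, through ${\mathcal O}(\ep)$ in
$D=4-2\ep$ dimensions. Analytical forms of these counterterms were given later in
Refs.~\cite{Fael23,Czaja26}. The bare two-body contributions were found in
Refs.~\cite{Fael23,Czaja23,Greub24}, and Czaja {\it et al.}~\cite{Czaja26} have
recently completed the renormalized calculation, again at $E_0=0$.

Much less is known for $E_0\neq0$. The NNLO photon spectrum of this interference
is available in the Brodsky-Lepage-Mackenzie (BLM) approximation~\cite{Ligeti99}
and for $m_c\gg m_b/2$~\cite{MS10,Czakon15}. In the SM prediction, the cut is
ignored in the non-BLM terms, because it would bring a third scale into a
four-loop calculation~\cite{Czaja26}.

In the present paper, we remove the restriction $E_0=0$ from the result of
Ref.~\cite{MRS}. The photon spectrum of every counterterm is given as a single
convergent integral over one-loop functions, with no expansion in $\ep$ or $z$.
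We then turn to the complete renormalized NNLO correction, and show that
\begin{equation}\label{main}
\hat G^{(2)}_{i7}(E_0)=\hat G^{(2)}_{i7}(0)-2\,c_i(z)\,\f{E_0^2}{m_b^2}+o(E_0^2),
\qquad i=1,2.
\end{equation}
The coefficients $c_i(z)$ are given for arbitrary $z>0$ in Eq.~(\ref{ci}), in
terms of three one-dimensional integrals and the two-loop $b\to sg$ amplitudes
of Greub and Liniger~\cite{GL}. All the colour structures and all the final
states are included. We do not calculate the bare NNLO spectrum at photon
energies of order $m_b$, so the prediction at $E_0=1.6\,$GeV is not updated here.

The paper has the following structure. Section~\ref{sec:ren} identifies the
counterterms that depend on $E_0$. The amplitudes and traces are worked out in
Section~\ref{sec:amp}, and the counterterm spectra in Section~\ref{sec:ct}.
Eq.~(\ref{main}) is derived in Section~\ref{sec:tail}, and its coefficients are
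expanded in $z$ in Section~\ref{sec:exp}. Section~\ref{sec:sum} contains a summary.

\section{The NNLO renormalization formula for the spectrum}\label{sec:ren}

Let $x=2E_\gamma/m_b$ and $x_0=2E_0/m_b<1$. To each interference term $\hat G$,
bare or renormalized, we assign its spectrum $S(x)$ through
\begin{equation}\label{defS}
\hat G(E_0)=\hat G(0)-\int_0^{x_0}dx\,S(x).
\end{equation}
All the necessary $\hat G(0)$ are known~\cite{Czakon15,MRS,Fael23,Czaja26}, and
two-body final states do not contribute to $S(x)$. Dropping them from Eq.~(2.1)
of Ref.~\cite{MRS} leaves, for $i=1,2$,
\begin{align}
\alt S^{(1)}_{i7}+\alt^2S^{(2)}_{i7}={}&Z_b^{\rm OS}Z_m^{\rm OS}Z_{77}\Big\{
\alt^2\omega^{3\ep}S^{(2)\rm bare}_{i7}+\alt\omega^{\ep}\big[Z_{i7}S_{77}+Z_{i8}S_{78}\big]
\nonumber\\
&+\alt\omega^{2\ep}\Big[(Z_m^{\rm OS}-1)S^m_{i7}+(Z_G^{\rm OS}-1)S_{i7}
+2(Z_m-1)\,z\partial_zS_{i7}\nonumber\\
&+Z_g^2\sum_{j=1,2,4,11,12}Z_{ij}S_{j7}\Big]\Big\}+{\mathcal O}(\alt^3).\label{ren}
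\end{align}
Here $\omega=\mu_b^2/m_b^2$ and $Z_m=1-4\alt/\ep$. The other constants are listed
in Eqs.~(2.8)--(2.9) of Ref.~\cite{Czakon15}. The operators $Q_{3,5,6}$ have
dropped out because their mixing constants start at ${\mathcal O}(\alt^2)$.
The symbols $S_{kl}$ denote the bare ${\mathcal O}(\alt)$ spectra at
$\mu^2=e^\gamma m_b^2/(4\pi)$, and $S^m_{i7}$ is obtained from $S_{i7}$ by
squaring the $b$-quark propagator.

The quantity $S^m_{i7}$ is not gauge invariant. We use the Feynman gauge, and
omit the three-body diagrams where only the cut gluon is attached to the charm
loop. They cancel against the analogous bare diagrams, as explained in
Section~2 of Ref.~\cite{Czaja26}. The cancellation holds at each $x$, since such
a loop is proportional to the gluon momentum and the renormalized $Q_7$
amplitude is conserved.

The evanescent operators $Q_{11,12}$ are obtained from $Q_{1,2}$ by replacing
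$\gamma_\mu\otimes\gamma^\mu$ with
$\gamma_\mu\gamma_\nu\gamma_\rho\otimes\gamma^\mu\gamma^\nu\gamma^\rho
-16\gamma_\mu\otimes\gamma^\mu$. We shall see that the relevant charm loop
consists of antisymmetric products of three Dirac matrices. On such products,
the two structures act as multiplication by $2(1+\ep)$ and
$-8\ep(1+\ep)(5+\ep)$, respectively. Together with $T^AT^BT^A=-\f16T^B$, this
shows that the relations of Ref.~\cite{MRS} remain true for the spectra:
\begin{equation}\label{rel}
S_{17}=-\tfrac16S_{27},\quad S^m_{17}=-\tfrac16S^m_{27},\quad
S_{(12)7}=-6S_{(11)7}=-4\ep(5+\ep)S_{27}.
\end{equation}
Five functions are left to be found: $S_{27}$, $S^m_{27}$, $S_{77}$, $S_{78}$ and
$S_{47}=S^{3P}_{47}+S^{4P}_{47}$. The last one receives contributions from both
$sg\gamma$ ($3P$) and $sq\bar q\gamma$ ($4P$) final states.

\section{Amplitudes and traces}\label{sec:amp}

We set $m_b=1$ and $n=D-2$. Consider $b(p)\to s(p_s)\gamma(k)g(q)$, allowing for
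a gluon virtuality $s=q^2$, and define
\begin{equation}
t=2kq,\quad v=2kp_s,\quad u=(p_s+q)^2,\quad x=t+v=1-u,\quad y=t+u=1-v.
\end{equation}
The indices $\alpha$ (photon) and $\beta$ (gluon) run over the $n$ directions
orthogonal to both $k$ and $q$. An unrestricted gluon index is called $\mu$.
The vector $\tilde q=q-sk/t$ is lightlike, and
\begin{equation}
p_s=\f{\tilde u}{t}k+\f vt\tilde q+p_\perp,\qquad
p_\perp^2=-\f{\tilde uv}{t},\qquad \tilde u=u-\f{sx}{t}.
\end{equation}

Matrix elements with $N$ powers of $g$ are written as
$-(eg^N/8\pi^2)\,\bar u_sMu_b$, with $e$ omitted when there is no photon.
In $M$, the $Q_7$ vertex is $\s k\s\varepsilon P_R$, a quark propagator is
$1/(\s\ell-m)$, and a gauge vertex is $\s\varepsilon$ times the charge
($Q_u=\f23$, $Q_d=-\f13$) or the colour matrix. A charm loop $\mathcal L$ at the
$Q_2$ vertex enters as $\f12\gamma_\rho{\mathcal L}\gamma^\rho P_L$, with the
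measure $e^{\gamma\ep}d^D\ell/(i\pi^{D/2})$. The spin sums are
\begin{equation}
\me{M,M'}={\rm Tr}\,[\s p_sM(\s p+1)\overline{M'}\,],
\end{equation}
where common indices are contracted with the metric tensor. Traces with
$\gamma_5$ vanish, as only three momenta are independent.

The normalization $\hat G^{(0)}_{77}=8\pi(1-\ep)\mu^{2\ep}\!\int d{\rm PS}_2$ of
Ref.~\cite{MRS} means that $\hat G$ equals $4\pi$ times the phase-space integral
of the spin sum. Including $g^2=16\pi^2\alt$ and $C_F=\f43$, a spin sum $f$ at
$s=0$ gives the spectrum
\begin{equation}\label{I}
\ps f=\f23\,\f{e^{2\gamma\ep}}{\Gamma(2-2\ep)}\,\re\!\int_0^xdt\,(tuv)^{-\ep}f .
\end{equation}
For $s\ne0$, the factor $tuv$ is replaced by $t\tilde uv$.

\subsection{Tree-level amplitudes}

With $\gamma_{\alpha\beta}=\f12[\gamma_\alpha,\gamma_\beta]$, we introduce
\begin{align}
X_1&=p_\beta\s k\gamma_\alpha P_R,&X_2&=\s q\s k\gamma_\beta\gamma_\alpha P_R,&
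X_3&=\s k\s q\gamma_\alpha\gamma_\beta P_R,\nonumber\\
X_4&=p_\alpha\s q\gamma_\beta P_R,&X_5&=g_{\alpha\beta}P_R,&
X_6&=\gamma_{\alpha\beta}[\s k,\s q]P_R/t,\nonumber\\
Y_1&=p_\alpha\gamma_\beta P_L,&Y_2&=\s k\gamma_\alpha\gamma_\beta P_L,&
Y_3&=\s k\gamma_\beta\gamma_\alpha P_L,\nonumber\\
Y_4&=\gamma_{\alpha\beta}\s{\tilde q}P_L,&W&=\gamma_{\alpha\beta}(\s k-\s q)P_L.
\end{align}
At $s=0$ one has $W=\f12(Y_2-Y_3)-Y_4$. The traces in Tab.~\ref{tab} follow
from $\gamma_\alpha\s a\gamma^\alpha=-n\s a+2\s a_\perp$ and the fact that
$\gamma_\alpha$ anticommutes with $\s k$ and $\s q$.

\begin{table}[t]
\[
\begin{array}{c|ccc}
 &X_1&X_2&X_3\\\hline
X_1&nxuv^2/t&nxuv&-nuv^2\\
X_2&nxuv&n^2xtu&(n^2-6n+4)tuv\\
X_3&-nuv^2&(n^2-6n+4)tuv&n^2ytv\\
X_4&-u^2v^2/t&-nu^2v&nyuv\\
X_5&uv&ntu&ntv\\
X_6&(n-1)uv&(n-1)u(nt-4\ep v)&(n-1)v(nt-4\ep u)\\\hline
Y_1&-\tilde uv^2/t&(n-2)\tilde uv&-n\tilde uv\\
Y_2&0&0&n^2tv\\
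Y_3&0&0&n(2-n)tv\\
Y_4&-(n-1)\tilde uv&-n(n-1)t\tilde u&0
\end{array}
\]
\caption{\sf The spin sums $\me{\cdot\,,\cdot}$. The upper block is for $s=0$,
and the lower one for any $s$. In addition, $\me{Y_2,W}=(n-1)v(n+4\ep u)$ at
$s=0$.\label{tab}}
\end{table}

After using the Dirac equation, the two diagrams for each dipole operator give
\begin{align}
M_7&=\f{2t}{uy}X_1+\f{X_2}{u}-\f{X_3}{y},\qquad
k_\mu M_7^\mu=\f{t}{uy}\s k\gamma_\alpha P_R,\qquad q_\mu M_7^\mu=0,\label{M7}\\
M_8&=Q_d\Big(\f{2t}{vx}X_4+\f{X_3}{v}-\f{X_2}{x}\Big)\qquad(s=0).
\end{align}
We suppress the overall colour matrix. For $s=0$, the square of the $b$-quark
propagator is $2(\s p-\s q+1)/y^2-1/y$. The mass insertion is therefore
\begin{equation}\label{Mm}
M_7^m=\f{2}{y^2}(2X_1+X_3)-\f{Y_2}{y},\qquad
q_\mu M_7^{m,\mu}=\f1y\s k\gamma_\alpha P_R(2-\s q).
\end{equation}
We also need the amplitude $B^\mu$ for photon emission from the legs of the
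current $\bar s\gamma^\mu P_Lb$. Without the factor $Q_d$, it reads
\begin{align}
&B=\f{2t}{vx}Y_1-\f{Y_2}{v}-\f{Y_3}{x},\nonumber\\
&k_\mu B^\mu=\f{2t}{vx}p_\alpha\s kP_L,\qquad
q_\mu B^\mu=\f{t}{vx}(2p_\alpha+\gamma_\alpha\s k)P_R.\label{B}
\end{align}

\subsection{Quark loops}

The one-loop subdiagrams are well known~\cite{SW,GHW}. We derive them in the form
that is needed below, for a quark of mass $\sqrt z$. The loop with one gauge
vertex equals
\begin{align}
&2\Pi(s)\,(s\gamma^\mu-q^\mu\s q)
-\tfrac12e^{\gamma\ep}\Gamma(\ep)z^{1/2-\ep}[\s q,\gamma^\mu]\,(1+{\mathcal O}(s)),\nonumber\\
&\Pi(s)=e^{\gamma\ep}\Gamma(\ep)\int_0^1da\,a(1-a)\,[z-a(1-a)s-i0]^{-\ep}.\label{one}
\end{align}
For two vertices, the propagator momenta are $\ell-k$, $\ell$ and $\ell+q$.
Feynman parameters shift $\ell$ by $\ell_0=ak-bq$, and lead to
\begin{equation}\label{FH}
\{F_0,F,H\}=e^{\gamma\ep}\Gamma(1+\ep)\,t\int_0^1db\int_0^{1-b}da\,
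\f{\{1,\;ab,\;b(1-b)\}}{\Delta^{1+\ep}},
\end{equation}
with $\Delta=z-abt-b(1-b)s-i0$.

The two orderings of the photon and the gluon are related by $\ell\to-\ell$ and
reversal of the Dirac chain. Only antisymmetric products of 0, 3 and 4 matrices
survive in their sum. Let $E(\cdot,\cdot,\cdot)$ be the product of rank three,
and $J^{\nu\mu}$ the rank-three part of the loop, with a general photon index
$\nu$. Terms where a momentum carries a free index come only from the finite
integral over $(\s\ell_0-\s k)\gamma^\nu\s\ell_0\gamma^\mu(\s\ell_0+\s q)$. Up to
terms proportional to $k^\nu$, they are
\[
\f4t\big[(Fk^\mu+Hq^\mu)E(\nu,k,q)-Fq^\nu E(\mu,k,q)\big].
\]
The two Ward identities then fix the coefficients of $E(\nu,\mu,k)$ and
$E(\nu,\mu,q)$:
\begin{equation}\label{J}
J^{\alpha\mu}=2F\Big[E(\alpha,\mu,k-q)+\f{2k^\mu}{t}E(\alpha,k,q)\Big]
+\f{4H}{t}\Big[sE(\alpha,\mu,k)+q^\mu E(\alpha,k,q)\Big].
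\end{equation}
The $Q_2$ amplitude is $M_2=Q_u(1+\ep)JP_L$. At $s=0$, $JP_L$ is the sum of the
transverse part $2FW$ and the longitudinal part
$\f4t(H-F)q^\mu E(\alpha,k,q)P_L$.

The parts of rank 0 and 4 matter only for the $b$-quark loop of $Q_4$. For $s=0$
and transverse indices, their numerator for one ordering is
\[
\sqrt z\,\Big\{g_{\alpha\beta}\big[\Delta+2\ep\ell^2/D+t(2ab-\tfrac12)\big]
-\tfrac12\gamma_{\alpha\beta}[\s k,\s q]\Big\}.
\]
The first two terms cancel after integration over the shifted $\ell$. The two
orderings together give
\begin{equation}\label{even}
J_{\rm even}P_R=\sqrt z\,\big[(F_0-4F)X_5+F_0X_6\big].
\end{equation}

\section{Results for the counterterm contributions}\label{sec:ct}

\subsection{Three-body final states}

Let $\tau_\pm=t\,(n\pm2\ep v/y)$. From Eqs.~(\ref{M7}), (\ref{Mm}) and
Tab.~\ref{tab}, with one further trace for the last entry, we get
\begin{align}
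&\me{M_7,W}=(n-1)\tau_+,\qquad\me{M_7,X_5}=\tau_+,\qquad\me{M_7,X_6}=(n-1)\tau_-,\nonumber\\
&\me{M^m_7,W}=(n-1)\f vy\Big(n+\f{4\ep uv}{y}\Big),\nonumber\\
&\me{q_\mu M_7^{m,\mu},E(\alpha,k,q)P_L}=\f{tv}{2y}\big[n(1+v)+2\ep u\big].
\end{align}
The longitudinal part of $M_2$ contributes only together with $M_7^m$. Thus, the
two spectra that depend on $m_c$ are
\begin{align}
S_{27}&=\tfrac43(1+\ep)(n-1)\,\ps{\tau_+F},\label{S27}\\
S^m_{27}&=\tfrac43(1+\ep)\,\ps{\f vy\Big\{(n-1)\Big(n+\f{4\ep uv}{y}\Big)F
+\big[n(1+v)+2\ep u\big](H-F)\Big\}}.\label{S27m}
\end{align}
The dipole spectra have already been used in the NNLO calculations of
$\hat G_{77}$ and $\hat G_{78}$~\cite{A77,A78}. In the present normalization,
Tab.~\ref{tab} gives
\begin{align}
S_{77}&=\ps{\f{4ntv}{uy^2}+\f{n^2tx}{u}-(n^2-8n+8)\f{tv}{y}},\label{S77}\\
S_{78}&=\tfrac13\,\ps{\f{2nt(2+\ep uv)}{xy}+(n^2+2n-4)\,t}.\label{S78}
\end{align}

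In the case of $Q_4$, loops with a Dirac trace vanish, either on shell or by the
Furry theorem. Tadpoles act as a zero-momentum insertion of $\bar sP_Rb$. Such an
insertion can be removed by a field redefinition, so it cancels among the
tree-level diagrams. Three contributions remain:
\begin{itemize}
\item the dipole term of Eq.~(\ref{one}) for the $b$-quark loop;
\item the loop (\ref{J}) for the $s$ and $b$ quarks, with the factor
$-\f16Q_d/Q_u=\f1{12}$ relative to $Q_2$;
\item the loop (\ref{even}) for the $b$ quark, on which
$\gamma_\rho\ldots\gamma^\rho$ gives $D$ and $D-8$ for $X_5$ and $X_6$.
\end{itemize}
Their sum reads
\begin{align}
S^{3P}_{47}={}&-e^{\gamma\ep}\Gamma(1+\ep)\big(\tfrac49S_{77}+\tfrac16S_{78}\big)
+\tfrac1{12}\big(S_{27}|_{z=0}+S_{27}|_{z=1}\big)\nonumber\\
&+\tfrac1{18}\,\ps{(2-\ep)(F_0-4F)\tau_+-(2+\ep)(n-1)F_0\tau_-}_{z=1}.\label{S473}
\end{align}

\subsection{Four-body final states}

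In the $Q_7$ amplitude for $b\to sq\bar q\gamma$, the pair comes from a gluon of
virtuality $s$. Integration over the pair at fixed $q$ turns the $Q_4$ amplitude
into the cut in $s$ of its one-loop $b\to s\gamma g^*$ amplitude. This is the
dispersive method familiar from BLM calculations~\cite{SV}. Here it covers the
identical-quark terms too, since they correspond to the $s$-quark loop without a
Dirac trace. For $n_l$ massless flavours, the massless loops give
\begin{equation}
M_4^\mu=Q_d\Big[\Big(\f n6-2n_l\Big)s\,\Pi(s)B^\mu-\f{1+\ep}{6}J^{\alpha\mu}P_L\Big]_{z=0}.
\end{equation}
The spectrum follows from Eq.~(\ref{I}) after integrating
$-{\rm Im}_s\me{M_4,M_7}/(\pi s)$ over $s$. Here ${\rm Im}_s$ acts only on the
terms proportional to $(-s-i0)^{-\ep}$.

At $z=0$, the substitution $a=(1-b)\lambda$ gives $\Delta=-b(1-b)(\lambda t+s)$.
The terms in question come from the endpoint $\lambda=0$:
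\begin{equation}
H\to-\f{3-2\ep}{1-\ep}\,\Pi,\qquad F\to\f st\,\f{3-2\ep}{(1-\ep)^2}\,\Pi,\qquad
\f{{\rm Im}\,\Pi}{\pi}=\f{e^{\gamma\ep}\Gamma(2-\ep)^2\,s^{-\ep}}{\Gamma(1-\ep)\Gamma(4-2\ep)}.
\end{equation}
As $M_7$ is conserved, its full contraction with an amplitude $M$ is the
transverse one plus $\f2t\me{k_\mu M_7^\mu,(q-2sk/t)_\nu M^\nu}$. The spin sums of
$\s k\gamma_\alpha P_R$ with $p_\alpha\s kP_L$, $(2p_\alpha+\gamma_\alpha\s k)P_R$
and $E(\alpha,k,q)P_L$ are $0$, $v(2\tilde u+nx)$ and $ntv/2$, respectively. We
put $s=\rho\,tu/x$ with $0<\rho<1$, so that $\tilde u=(1-\rho)u$. Then the full
contractions are $\me{M_7,B}=R_B$ and
$\me{M_7,JP_L}\to4s\Pi\f{3-2\ep}{1-\ep}R_J$, where
\begin{align}
R_B&=\f{nt}{y}\Big[\f{2(1-\rho)(u+y)+2\ep v}{x}+\f2u+n\Big],\nonumber\\
R_J&=(n-1)\Big[\Big(n-1+\f{\rho u}{x}\Big)\f vy+(1-\rho)\Big(1+\f{2v}{ny}\Big)\Big]
+\Big(\f nu+\f{2\rho}{x}\Big)\f vy .
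\end{align}
Both are linear in $\rho$, while the measure $[\rho(1-\rho)]^{-\ep}$ is symmetric
about $\rho=\f12$. The integration over $\rho$ is thus immediate:
\begin{align}
S^{4P}_{47}={}&\f{2e^{3\gamma\ep}\Gamma(1-\ep)\Gamma(2-\ep)^2}{9\,\Gamma(2-2\ep)^2\Gamma(4-2\ep)}
\int_0^xdt\,\f{(tu)^{1-2\ep}}{x^{1-\ep}v^{\ep}}\nonumber\\
&\times\Big[\Big(\f n6-2n_l\Big)R_B-\f{2(1+\ep)(3-2\ep)}{3(1-\ep)}R_J\Big]_{\rho=1/2}.\label{S474}
\end{align}

Eqs.~(\ref{rel}), (\ref{S27})--(\ref{S473}) and (\ref{S474}) determine all the
counterterms in Eq.~(\ref{ren}). For $z>0$ and $x<1$, the integrals over $t$
converge at $\ep=0$, and can be expanded in $\ep$ under the integral sign.

\subsection{Comparison with known limits}

To recover the case without a cut, we integrate over $0<x<1$. At $s=0$,
\begin{equation}\label{Fser}
\{F,\;H-F\}=e^{\gamma\ep}z^{-\ep}\sum_{m\ge1}\f{\Gamma(m+\ep)\,m!^2}{\Gamma(m)(2m+2)!}
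\Big\{1,\f1m\Big\}\Big(\f tz\Big)^m .
\end{equation}
In the variables $y$ and $t/y$, each phase-space integral is a product of two
beta functions. We obtain, to all orders in $\ep$,
\begin{align}
\hat G^{(1)3P}_{27}&=\sum_{m\ge1}a_m\,(1-2\ep)\f{(m+1-\ep)(m+2-\ep)}{m+2-2\ep},\nonumber\\
\hat G^{(1)m,3P}_{27}&=\sum_{m\ge1}a_m\,(1-\ep)\Big\{\f{1-2\ep}{m+1-2\ep}
\Big[m+3-3\ep+\f{2\ep(2-\ep)}{m+2-2\ep}\Big]\nonumber\\
&\hspace{32mm}+\f1m\Big[\f{m+5-4\ep}{m+1-2\ep}+\f{\ep}{m+2-2\ep}\Big]\Big\},\nonumber\\
a_m&=\f{16(1-\ep^2)e^{3\gamma\ep}\Gamma(1-\ep)^2}{9\,\Gamma(2-2\ep)\,z^{m+\ep}}\,
\f{\Gamma(m+\ep)\Gamma(m+1)^2\Gamma(m+1-\ep)}{\Gamma(m)\Gamma(2m+3)\Gamma(m+4-3\ep)}.
\end{align}
Such series converge for $z>\f14$. Writing them as Mellin-Barnes integrals and
closing the contour to the left, one finds their real parts for $z<\f14$:
\begin{equation}\label{MB}
\re\sum_{m\ge1}f(m)\;\longrightarrow\;-\sum_{{\rm Re}\,m<1/2}{\rm Res}\,\big[\pi\cot(\pi m)f(m)\big].
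\end{equation}
The poles at $m=-\ep$ yield
\[
-\f4{27}-\f{106}{81}\ep\qquad\mbox{and}\qquad
\f{20}{27\ep}+\f{770}{81}+\Big(\f{18191}{243}-\f{35}{27}\pi^2\Big)\ep,
\]
which are the $m_c=0$ values of Refs.~\cite{Czakon15,MRS}. Adding the pole at
$m=0$ to the second expression gives, with $L=\ln z$,
\[
\f{302}{81}+\f{20}{27}L+\Big(\f{11225}{243}-\f{20}{27}\pi^2+\f{52}{9}L-\f{10}{27}L^2\Big)\ep .
\]
These are the $z^0$ terms of $j_0+\ep j_1$ in Ref.~\cite{MRS}.

At $\ep=0$, Eq.~(\ref{S474}) becomes
\begin{align}
S^{4P}_{47}={}&-\f{2}{27}\Big(n_l-\f16\Big)\Big[\f23ux+(2-u^2)\Big(1-\f{2u}{x}-\f{2u^2\ln u}{x^2}\Big)\Big]\nonumber\\
&-\f1{27}\Big[u+\f{(4-u^2)(1+u)}{2x}+\f{4u+u^2-2u^3}{x^2}\ln u\Big].\label{S4740}
\end{align}
It reproduces the four-body part of the known function
$\phi^{(1)}_{47}$~\cite{HPV,Czakon15}. In particular, its $n_l$ term integrates
to $-\f{16}{243}n_l$, as in Eq.~(2.4) of Ref.~\cite{Czakon15}.

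\section{The renormalized NNLO spectrum at low energies}\label{sec:tail}

From now on, $\ep=0$ and $z>0$ is fixed. Since $F\simeq t/(24z)$ at small $t$,
Eq.~(\ref{S27}) gives $S^{(1)}_{27}\simeq2x^3/(81z)$. We are going to show that
the NNLO spectrum falls off more slowly, namely
$S^{(2)}_{i7}=c_i(z)\,x+o(x)$. By Eq.~(\ref{defS}), this implies Eq.~(\ref{main}).

\subsection{Reduction to non-radiative amplitudes}

The photon phase space is $x\,dx/(16\pi^2)$ times an angular average, and each
$Q_7$ amplitude is proportional to $k$. A term linear in $x$ therefore requires
a $1/k$ pole in the $Q_{1,2}$ amplitude.

Diagrams with the photon attached to the charm loop form a gauge-invariant
class, because the charm charge can be treated as an independent parameter. No
external charged particle radiates in this class, so it has no $1/k$ pole. It
contains the whole one-loop $b\to sg\gamma$ amplitude. Consequently, it also
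contains the interference of two one-loop amplitudes, the BLM terms, and all the
infrared divergences of the NNLO spectrum, which cancel within the class.

In the other diagrams, the $Q_{1,2}$ amplitudes occur at their lowest
non-vanishing order: two loops for $sg\gamma$, and one loop for $sq\bar q\gamma$
and $sgg\gamma$. They are finite after renormalization, and interfere with
tree-level $Q_7$ amplitudes. Their poles are given by Low's theorem~\cite{Low},
\begin{equation}\label{low}
M_i(X\gamma)\simeq(j\varepsilon)\,M_i(X),\qquad
j^\nu=\sum_{f\in X}Q_f\f{p_f^\nu}{p_fk}-Q_d\f{p^\nu}{pk}.
\end{equation}
With massless quarks, QCD corrections to $j^\nu$ begin only at three
loops~\cite{MSV}, and play no role here.

The limit $x\to0$ can be taken under the phase-space integrals. Indeed, in the
four-body terms the charm loop reduces to the bounded form factors $P$, $F$ and
$V$ given below. The soft and collinear singularities of QCD are then present
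only in $M_7$, and those of the photon only in $M_i$. Each of them enters
unsquared, and is integrable. In the three-body term, the gluon is hard and
recoils against the $s$ quark, and only the integrable collinear singularity of
the photon is left.

Summing over photon polarizations replaces $\s k\s\varepsilon$ in the $Q_7$ vertex
by $-\f12[\s k,\s j]$. The angular average of $k^\nu/(p_fk)$ in the $b$-quark rest
frame is a combination of $p^\nu$ and $p_f^\nu$. The second vector drops out of
the commutator. Contraction with $p_f$ shows that the first one has the
coefficient $1/(pp_f)$. Emission from the $b$ quark averages to zero. Hence the
vertex becomes $-\Omega P_R$, with
\begin{equation}\label{Om}
\Omega=\sum_{f\in X}Q_f\,\f{[\s p,\s p_f]}{2\,pp_f}.
\end{equation}
Let $T(X)$ be the tree-level $b\to X$ amplitude with a zero-momentum vertex
$\Omega P_R$. A three-parton state with pair invariants $s_{kl}$ contributes
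\begin{equation}\label{master}
\Delta c_i=-\f12\int ds_{13}\,ds_{23}\;\re\sum M_i(X)\,T(X)^* .
\end{equation}
The sum runs over spins and final colours, and includes the symmetry factor for
identical particles. The modulus of the prefactor is
$4\pi\,(16\pi^2)^2/(16\pi^2\cdot128\pi^3)$.

\subsection{\boldmath The $sg$ state}

The renormalized two-loop amplitudes have the form~\cite{GL}
\begin{equation}\label{GL}
\me{sg|Q_i|b}=\alt\Big(\ell_i\ln\f{m_b}{\mu_b}+\varrho_i(z)\Big)\me{sg|Q_8|b}_{\rm tree},
\qquad\ell_1=\f{173}{162},\quad\ell_2=\f{70}{27}.
\end{equation}
The functions $\varrho_i$ are called $r_i$ in that work, which uses the same
operators and the same scheme with anticommuting $\gamma_5$. By Eq.~(\ref{low}),
the slope is the real part of the bracket in Eq.~(\ref{GL}) times the slope of
$S_{78}$. The latter follows from Eq.~(\ref{S78}):
\begin{equation}
S_{78}=\f{16}{9}\Big(1+\f{u\ln u}{x}+\f{x^2}{4}\Big)=\f89\,x+{\mathcal O}(x^2).
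\end{equation}
The vertex (\ref{Om}) gives $T(sg)=2Q_d\,\s q\s\varepsilon P_R$, which leads to
the same value, $-2Q_dC_F=\f89$.

\subsection{\boldmath The $sq\bar q$ states}

Let $p_1,p_2,p_3$ be the momenta of $s,q,\bar q$, and put $s=s_{23}$, $r=s_{13}$,
$w=s_{12}=1-r-s$. Eq.~(\ref{one}) and $Z_{24}=2\alt/(3\ep)$ give the usual
penguin function
\begin{equation}\label{P}
P(s)=\f23+\f43\ln\f{m_b}{\mu_b}+4\int_0^1da\,a(1-a)\ln[z-a(1-a)s-i0].
\end{equation}
The amplitudes are $M_1=-\f16M_2$ and
\begin{align}
M_2&=-\tfrac12P(s)\,(\bar u_1\gamma^\mu T^AP_Lu_b)(\bar u_2\gamma_\mu T^Av_3),\nonumber\\
T&=-\f1s\,\big(\bar u_1T^A[\gamma^\mu\s p\,\Omega P_R-\Omega P_R(\s p_1+1)\gamma^\mu]u_b\big)
(\bar u_2\gamma_\mu T^Av_3).
\end{align}
For three strange quarks, the same terms with $1\leftrightarrow2$ are subtracted.

We write $\Omega=\s p\s d$, where $d=\sum_fQ_f\,[p_f/(pp_f)-p]$ is orthogonal to
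$p$. Both the direct and the exchange interferences reduce to the trace
\begin{align}
{\mathcal E}(Q_q)&={\rm Tr}\big[\s p_1\{\gamma^\mu\s d-\s p\s d(\s p_1\gamma^\mu+\gamma^\mu\s p)\}
\s p_3\gamma_\mu\s p_2\big]\nonumber\\
&=4(dp_1)[s+w(r+2s)]+4(dp_3)[w(1+s)+s(1-s)]\nonumber\\
&=-8s\Big[Q_d\f{w^2}{1-s}-Q_q\,w\Big(2-\f{r}{1-w}\Big)\Big],
\end{align}
where $Q_q$ is the charge of $q$. The direct term has the colour factor $C_F/2$,
and equals ${\mathcal E}$ plus the same trace with $\s p_2$ and $\s p_3$
interchanged. Its $Q_q$ part is odd under $p_2\leftrightarrow p_3$, and
integrates to zero. The exchange term has the colour factor $-C_F/6$. Including
the Fermi sign, it equals ${\mathcal E}$. Eq.~(\ref{master}) now gives
\begin{equation}
\Delta c_2=-\f{C_F}{4}\int\f{dr\,ds}{s}\,\re\Big[n_lP(s)\,{\mathcal E}(0)-\f16P(r)\,{\mathcal E}(Q_d)\Big]
=-\f89I_P .
\end{equation}
Integrating over $w$ at a fixed argument of $P$, we find
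\begin{equation}\label{IP}
I_P=\int_0^1ds\,\re P(s)\Big[\f{n_l}{3}(1-s)^2+\f{(1-s)(1+3s)+2s(1+s)\ln s}{12}\Big].
\end{equation}

This step can be tested, because $P=1$ corresponds to the operator $Q_4$.
Eq.~(\ref{IP}) then predicts the slope $-\f{8}{81}n_l-\f5{243}$. The same value
follows from expanding Eq.~(\ref{S4740}), which was obtained by a different
method and without any soft approximation.

\subsection{\boldmath The $sgg$ state}

We reuse the notation of Section~\ref{sec:amp} at $s=0$, now for two gluons
$(k,\alpha,A)$ and $(q,\beta,B)$. The one-loop amplitude was first studied in
Ref.~\cite{SW}. Its part symmetric in colour follows from Eq.~(\ref{J}). In the
antisymmetric part, the rank-one term of the loop survives. It equals
$[T^A,T^B]g_{\alpha\beta}(\s k-\s q)\,U$, with
\begin{equation}
U=e^{\gamma\ep}\Gamma(\ep)\int_0^1db\int_0^{1-b}da\,(1-a)(1+2b\partial_b)\Delta^{-\ep}.
\end{equation}
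The three-gluon vertex supplies the field $-[T^A,T^B]g_{\alpha\beta}(k-q)^\mu/t$.
Inserted into Eq.~(\ref{one}), it adds $-2\Pi(t)$ to $U$. The poles and the
$t$-independent terms cancel, and the remainder at $\ep=0$ is
\begin{equation}\label{V}
V=U-2\Pi(t)=\sum_{m\ge1}\f{m!^2}{(2m+3)!}\Big(\f tz\Big)^m
=t\int_0^1db\int_0^{1-b}da\,\f{ab(1-a-b)}{z-abt-i0}.
\end{equation}
With $W'=g_{\alpha\beta}(\s k-\s q)P_L$, we have
\begin{equation}
M_2=\{T^A,T^B\}FW-[T^A,T^B]VW',\qquad M_1=-\tfrac16M_2+\tfrac12\delta^{AB}FW .
\end{equation}

The only charged final particle is the $s$ quark, so
$\Omega=Q_d[1-2\s p_s\s p/(1-t)]$. The unit matrix is a zero-momentum insertion
of $\bar sP_Rb$, and cancels as in Section~\ref{sec:ct}. The rest of $\Omega$
annihilates $\bar u_s$. Only three diagrams then contribute to the coefficient
of $Q_dT^AT^B$ in $T$. With $\s\kappa=2\s p_s/(1-t)-2\s p$, they and their spin
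sums are
\begin{equation}
\renewcommand{\arraystretch}{2.1}
\begin{array}{l|cc}
 &W&W'\\\hline
\dfrac{(2p_\alpha+\gamma_\alpha\s k)\gamma_\beta\s\kappa}{v}P_R&0&4t-\dfrac{4(t+2u)(v-u)}{1-t}\\
\dfrac{2\gamma_\alpha\s k\s p_s\s p\,(2p_\beta+\gamma_\beta\s q)}{(1-t)vy}P_R&
-\dfrac{4tv}{(1-t)y}&\dfrac{4v(2u-t)}{(1-t)y}\\
-\dfrac{g_{\alpha\beta}(\s k-\s q)\s\kappa}{t}P_R&0&\dfrac{16uv}{1-t}\\\hline
\mbox{sum}&-\dfrac{4tv}{(1-t)y}&8-\dfrac{12tv}{(1-t)y}
\end{array}
\end{equation}
Integration over $0<v<1-t$ turns the two sums into $-4h$ and $8(1-t)-12h$, where
\begin{equation}
h(t)=-t-\f{t\ln t}{1-t}.
\end{equation}
The other colour ordering compensates the symmetry factor $\f12$. The colour
factors of $T^AT^B$ with $\{T^A,T^B\}$, $[T^A,T^B]$ and $\delta^{AB}$ are
$\f76C_F$, $\f32C_F$ and $C_F$. In terms of
\begin{equation}\label{IFV}
I_F=\int_0^1dt\,h(t)\,\re F,\qquad I_V=\int_0^1dt\,[2(1-t)-3h(t)]\,\re V,
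\end{equation}
Eq.~(\ref{master}) gives $\Delta c_2=-\f89(\f76I_F+\f32I_V)$ and
$\Delta c_1=-\f16\Delta c_2-\f49I_F$. In contrast to the previous two channels,
we know of no independent spectrum against which this one could be tested.

\subsection{The complete coefficients}

Adding the three channels, we arrive at the coefficients in Eq.~(\ref{main}):
\begin{align}
c_2(z)&=\f89\Big[\f{70}{27}\ln\f{m_b}{\mu_b}+\re\varrho_2-I_P-\f76I_F-\f32I_V\Big],\nonumber\\
c_1(z)&=\f89\Big[\f{173}{162}\ln\f{m_b}{\mu_b}+\re\varrho_1+\f16I_P-\f{11}{36}I_F+\f14I_V\Big].\label{ci}
\end{align}
For $z\gg1$, the integrals $I_F$ and $I_V$ vanish, and $P$ no longer depends on
$s$. Only the slopes of the $Q_8$ and $Q_4$ spectra are then left, as required
by decoupling of the charm quark~\cite{MS10}.

\section{\boldmath Expansions in $z$}\label{sec:exp}

The integrals (\ref{IP}) and (\ref{IFV}) can be expanded with the help of
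Eq.~(\ref{MB}). The Taylor coefficients of $F$ and $V$ are given in
Eqs.~(\ref{Fser}) and (\ref{V}). Those of $P$ are $-4(m+1)!^2/[m(2m+3)!]$ for
$m\geq1$. The moments of $h$ are $\int_0^1dt\,t^mh=\psi'(m+2)-1/(m+2)$, and those
of the other weights are rational. Near the non-positive integers, all the
residues contain the factor
\[
\pi\eta\cot(\pi\eta)\,\f{\Gamma(1+\eta)^2}{\Gamma(1+2\eta)}\,z^{-\eta}
=1+\lambda_1\eta+\lambda_2\eta^2+\lambda_3\eta^3+\ldots,
\]
where $\eta$ is the distance from the pole and, with $\zeta_k=\zeta(k)$,
\begin{equation}
\lambda_1=-L,\qquad\lambda_2=\tfrac12(L^2-\pi^2),\qquad
\lambda_3=-\tfrac16L^3+\tfrac12\pi^2L+2\zeta_3 .
\end{equation}
For $n_l=3$, up to terms of order $z^3L^3$, we find
\begin{align}
I_P={}&\tfrac{77}{162}\ln\tfrac{m_b}{\mu_b}-\tfrac{289}{486}+\big[11-\tfrac{13}{3}\lambda_1\big]z
+\big[\tfrac{107}{12}+\tfrac{35}{6}\lambda_1+\tfrac{23}{3}\lambda_2+\tfrac23\lambda_3\big]z^2,\nonumber\\[1mm]
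I_F={}&\tfrac34-\tfrac12\zeta_2+\big[1-3\zeta_4-(1-2\zeta_3)\lambda_1+(1-\zeta_2)\lambda_2\big]z\nonumber\\
&-2\big[1+2\zeta_3+(1-\zeta_2)\lambda_1+\lambda_2-\lambda_3\big]z^2,\nonumber\\[1mm]
I_V={}&\tfrac12\zeta_2-\tfrac{11}{12}+\big[9+12\zeta_2+12\zeta_3+9\zeta_4-(5+6\zeta_2+6\zeta_3)\lambda_1\nonumber\\
&+3(1+\zeta_2)\lambda_2-2\lambda_3\big]z\nonumber\\
&+\big[30+12\zeta_2-12\zeta_3+6(3+\zeta_2)\lambda_1+10\lambda_2+6\lambda_3\big]z^2 .
\end{align}
The series for $\varrho_2$ and $\varrho_1$ through $z^3$ are given in Eqs.~(5) and
(9) of the first paper in Ref.~\cite{GL}. At $z=0.05$, close to the physical
point, they yield $\re\varrho_2\simeq-3.22$ and $\re\varrho_1\simeq-0.72$. At the
same point and for $\mu_b=m_b$, our expansions give $I_P\simeq-0.65$,
$|I_F|<0.01$ and $I_V\simeq0.02$. Consequently,
\begin{equation}
c_2(0.05)\simeq-2.3+\f{1372}{729}\ln\f{m_b}{\mu_b},\qquad
c_1(0.05)\simeq-0.73+\f{2230}{2187}\ln\f{m_b}{\mu_b}.
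\end{equation}

Eq.~(\ref{main}) describes the limit of small $E_0$. The spectrum has a $c\bar c$
threshold at $x=4z\simeq0.2$, so its linear term should not be extrapolated to
$x_0\simeq0.7$, which corresponds to $E_0=1.6\,$GeV. The results of
Section~\ref{sec:ct} are free of such a limitation.

\section{Summary}\label{sec:sum}

We have extended the NNLO counterterm contributions to $\hat G_{17}$ and
$\hat G_{27}$ from $E_0=0$ to an arbitrary photon energy cut. The expressions are
exact in $m_c$ and $\ep$, and include the four-body terms generated by mixing
into $Q_4$. The bare spectrum is now the only unknown quantity on the right-hand
side of Eq.~(\ref{ren}).

At low photon energies, we have determined the renormalized NNLO spectrum
itself. It is linear in $E_\gamma$, with the slopes given in Eq.~(\ref{ci}). This
fixes the first term in the dependence of $\hat G^{(2)}_{17}$ and
$\hat G^{(2)}_{27}$ on the cut at the physical charm quark mass. It also provides
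a boundary value and a test for a future calculation of the spectrum up to
$1.6\,$GeV.

\end{document}
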